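\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\title[Coniveau and products of varieties]{Coniveau and products of varieties over the algebraic closure of a finite field}
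\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a product of smooth projective varieties of positive dimension over $\ov{\F}_p$, with at least three factors, or with two factors of dimension at least two. We prove that the middle $\ell$-adic cohomology of $X$ is supported on a divisor modulo every power of every prime $\ell\neq p$. The factors are arbitrary and no conjecture is assumed. The analogous statement in characteristic zero is false. The cycles we use come from Tate's theorem on endomorphisms, applied to Prym varieties with large monodromy.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective connected variety of dimension $d$ over an algebraically closed field $k$, let $\ell$ be a prime invertible in $k$, and let $m$ be a power of $\ell$. Restriction to the generic point gives a map
\begin{equation}\label{eq-generic}
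H^d(X,\Z_\ell)\to H^d_{\nr}(X,\Z/m)\subset H^d(k(X),\Z/m),\qquad \alpha\mapsto\alpha_m.
\end{equation}
Its kernel consists of the classes whose reduction modulo $m$ has coniveau at least $1$. Over $\ov{\Q}$, Bloch and Esnault \cite[Theorem 1.2]{BE} showed that a global $d$-form obstructs the vanishing of (\ref{eq-generic}) when $X$ has good ordinary reduction at $\ell$ and torsion-free cohomology. This paper concerns the field $k=\ov{\F}_p$, where the opposite behavior occurs.

\subsection{A question of Colliot-Th\'el\`ene and Kahn}
Colliot-Th\'el\`ene and Kahn asked whether $H^3_{\nr}(X,\Q_\ell/\Z_\ell(2))$ can be nonzero for a smooth projective threefold over a finite field, and conjectured that it is zero for geometrically uniruled threefolds \cite[Question 5.4, Conjecture 5.7]{CTK}. Cases of the conjecture were proved by Parimala--Suresh \cite{PS}, Scavia--Suzuki \cite{SS1}, Tian \cite{Tian} and Tian--Xu \cite{TX}. In all of them, $H^3$ has coniveau $1$ already with $\Q_\ell$-coefficients.

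If the group always vanishes, then (\ref{eq-generic}) is zero for all threefolds over $\ov{\F}_p$, including those whose cohomology has no coniveau with $\Q_\ell$-coefficients. Few results in this direction are available. Schoen \cite{Sch95,Sch99} studied the closely related surjectivity of the $\ell$-adic Abel--Jacobi map. He proved it for certain threefolds built from elliptic curves, and deduced it from the Tate conjecture in dimension at most $4$, for odd $p$ and almost all $\ell$. Refining his method, Scavia and Suzuki \cite{SS2} recently proved the vanishing of $H^3_{\nr}$ for the cube of the Fermat cubic curve, apart from some small primes.

\subsection{Products}
Our main theorem establishes the vanishing of (\ref{eq-generic}) for products of arbitrary varieties, in every dimension $d\geq3$.

\begin{thm}\label{thm-main}
Let $X$ be a smooth projective connected variety of dimension $d$ over $\ov{\F}_p$. Suppose that there is a dominant generically finite rational map
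\[X_1\times\dots\times X_r\dashrightarrow X,\]
where the $X_i$ are integral varieties of positive dimension, and that either
\begin{enumerate}[label=(\alph*)]
\item $r\geq3$, or
\item $r=2$ and $\dim X_1,\dim X_2\geq2$.
\end{enumerate}
Then, for every prime $\ell\neq p$ and every power $m$ of $\ell$, the image of $H^d(X,\Z_\ell)$ in $H^d(X,\Z/m)$ is contained in $N^1H^d(X,\Z/m)$.
\end{thm}

We comment on the hypotheses.
\begin{enumerate}[label=(\roman*)]
\item Nothing is assumed about the motives of the $X_i$. For instance, the theorem applies to $Y\times Y$ for every smooth projective $Y$ of dimension at least $2$.
\item The ground field matters. By \cite{BE}, the conclusion fails over $\ov{\Q}$ for all powers of an elliptic curve with good ordinary reduction at $\ell$.
\item The conclusion fails for a product of two curves whenever $\rho<b_2$, because of the Brauer group.
\item In general the supporting divisor must depend on $m$. For example, if $X$ is a power of an ordinary elliptic curve, then $N^1H^d(X,\Q_\ell)\neq H^d(X,\Q_\ell)$, since Frobenius has an eigenvalue which is a $p$-adic unit.
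\end{enumerate}

\begin{cor}\label{cor-examples}
The conclusion of Theorem \ref{thm-main} holds for the following varieties over $\ov{\F}_p$:

(1) the Hilbert scheme of $n\geq2$ points on any smooth projective surface;

(2) every smooth hypersurface $f(x_0,\dots,x_a)+g(y_0,\dots,y_b)=0$ with $a,b\geq2$, of any degree.
\end{cor}

Theorem \ref{thm-main} is an existence theorem for torsion cycles. For $d\geq3$ there is a map
\[\lambda\colon CH^{d-1}(X,d-3)\{\ell\}\to H^d(X,\Q_\ell/\Z_\ell(d-1))\]
on the torsion of the higher Chow group, generalizing Bloch's map for $d=3$. We recall its definition in Section \ref{sec-proofs}.

\begin{cor}\label{cor-bloch}
For $X$ as in Theorem \ref{thm-main}, the image of $\lambda$ contains the maximal divisible subgroup $(\Q_\ell/\Z_\ell)^{b_d(X)}$ of its target.
\end{cor}

The coniveau also grows linearly with the number of factors.

\begin{cor}\label{cor-linear}
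Let $X_1,\dots,X_r$ be smooth projective connected varieties of dimension at least $2$ over $\ov{\F}_p$, with torsion-free $\ell$-adic cohomology. Let $X$ be their product and $d=\dim X$. Then $H^d(X,\Z/m)=N^{\lfloor r/2\rfloor}H^d(X,\Z/m)$ for every power $m$ of $\ell$.
\end{cor}

\subsection{Brauer classes on a product of two curves}
The finite field enters through the following statement. It writes a Brauer class on a product of two curves as the trace of a cyclic algebra, one of whose entries comes from an isogeny prescribed in advance.

\begin{thm}\label{thm-key}
Let $k=\ov{\F}_p$ and let $m>1$ be a power of a prime $\ell\ne p$. Let $T_1,T_2$ be smooth projective connected $k$-curves of positive genus, and let $\chi_i\in H^1(T_i,\Z/m)$. Let $\wt U$ be an abelian scheme over a dense open subset of $T_1\times T_2$, with a section $a$ of exact order $m$. Set $U=\wt U/\langle a\rangle$, let $\kappa\in H^1(U,\Z/m)$ be the class of $\wt U\to U$, and let $U_0\subset U$ be a dense open subset.

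Then there exist a smooth connected curve $D^\circ\subset U$ meeting $U_0$, whose projections $f_i\colon D^\circ\to T_i$ are dominant, and a class $g\in H^1(k(D^\circ\times D^\circ),\Z/m)$, such that
\[
\chi_1\times\chi_2=(f_1\times f_2)_*\bigl((p_1^*\kappa-p_2^*\kappa)\cup g\bigr)\quad\text{in }H^2(k(T_1\times T_2),\Z/m).
\]
Here $p_1,p_2$ are the projections of $D^\circ\times D^\circ$.
\end{thm}

We outline the argument. Using a pencil, we write a bounded multiple of any middle-degree class as a sum of traces of products $\chi\cup b$, where $\chi$ is unramified on a curve and $b$ lives on the generic fiber. Applying this again to the fiber, we find an isogeny whose class $\kappa$ annihilates $b$. On a product there are two classes $\chi$, and Theorem \ref{thm-key} trades their product for a multiple of $\kappa$.

To prove Theorem \ref{thm-key}, we let $D^\circ$ vary among complete intersections in $U$. Pulled back to the cyclic cover, the fixed classes $\chi_i$ become congruent modulo $m$ to classes on the Prym variety, whose monodromy is as large as possible. Frobenius elements close to the identity then approximate, after rescaling, any element of the monodromy Lie algebra, and Tate's theorem \cite{Tate} turns them into divisors. The idea of finding cycles in special fibers by combining monodromy with the Chebotarev theorem is due to Schoen \cite{Sch95,Sch99}. The monodromy computation follows the method of moments of Larsen and Katz \cite{Katz}.

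We do not settle the question or the conjecture of Colliot-Th\'el\`ene and Kahn. Our results concern the image of (\ref{eq-generic}) over $\ov{\F}_p$, not the whole unramified cohomology group over a finite field. Among products, the method leaves out one case.

\begin{q}
Let $Y$ be a smooth projective variety of dimension at least $2$ and $C$ a smooth projective curve over $\ov{\F}_p$. Is (\ref{eq-generic}) zero for $X=Y\times C$?
\end{q}

Section \ref{sec-pencils} contains the geometric reductions, and Section \ref{sec-monodromy} the monodromy computation. Theorem \ref{thm-key} is proved in Section \ref{sec-key}, and the remaining results in Section \ref{sec-proofs}.

\subsection{Notation}
From now on $k=\ov{\F}_p$, all fields other than finite fields of definition and coefficient fields contain $k$, and $\ell\neq p$. We fix an isomorphism $\Z_\ell(1)\simeq\Z_\ell$ over $k$ and display Tate twists only where Galois actions matter. The letter $m$ denotes a power of $\ell$ greater than $1$, and $\Lambda=\Z/m$.

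For a class $\alpha\in H^i(X,\Z_\ell)$ on an integral variety, $\alpha_m$ is its image in the cohomology of the function field with coefficients in $\Lambda$. We write $f_*$ or $\Tr$ for the trace along a finite flat morphism or a finite field extension, possibly inseparable. Traces commute with base change and exterior products, and satisfy the projection formula. For a field $L$ we identify $H^2(L,\Lambda)$ with $\Br(L)[m]$.

We use the following fact about monodromy twice. Let $\Gamma$ be the geometric monodromy group of a pure lisse $\Q_\ell$-sheaf on a smooth variety over a finite field, and let $\mathbf G$ be its Zariski closure. Then $\mathbf G^\circ$ is semisimple \cite[1.3.9, 3.4.1]{Del}. Hence the Lie algebra of the $\ell$-adic Lie group $\Gamma$ is equal to $\Lie\mathbf G$, by \cite[Corollary 7.9]{Borel}.

\section{Pencils and annihilators}\label{sec-pencils}

\subsection{Middle cohomology and unramified classes on curves}

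\begin{prop}\label{prop-pencil}
Let $X$ be a smooth projective connected variety of dimension $d\geq2$ over an algebraically closed field $\Omega$. Let $Y$ be the generic fiber of a general pencil of hyperplane sections. Thus $Y$ is smooth, projective and geometrically connected over $F=\Omega(t)$, and $F(Y)=\Omega(X)$.

There is an integer $c\geq1$ with the following property. For every $m$ and every $\alpha\in H^d(X,\Z_\ell)$, there exist a finite extension $F'=\Omega(T)$ of $F$, where $T$ is a smooth projective curve, and finitely many classes $\chi_j\in H^1(T,\Lambda)$ and $b_j\in H^{d-1}(Y_{F'},\Lambda)$, such that
\[c\,\alpha_m=\Tr_{F'(Y)/F(Y)}\Bigl(\sum_j\chi_j\cup b_j\Bigr)\]
and such that the image of each $b_j$ in $H^{d-1}(Y_{\ov F},\Lambda)$ lifts to $H^{d-1}(Y_{\ov F},\Z_\ell)$.
\end{prop}

\begin{proof}
Let $f\colon\wt X\to\P^1$ be the blow-up of the base locus; the variety $\wt X$ is smooth. Let $S\subset\P^1$ be a dense affine open subset over which $f$ is smooth. Let $\mc M\subset R^{d-1}f_*\Z_\ell|_S$ be a torsion-free lisse subsheaf of finite index, with stalk $M$. Since $S$ has cohomological dimension $1$, the Leray spectral sequence gives exact sequences
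\begin{equation}\label{eq-leray}
0\to H^1(S,R^{i-1}f_*A)\xrightarrow{\iota}H^i(\wt X_S,A)\to H^0(S,R^if_*A)\to0
\end{equation}
for $A=\Lambda,\Z_\ell,\Q_\ell$, and likewise over finite \'etale covers of $S$.

\emph{Step 1.} Let $h$ be the hyperplane class. We show that there is $c_1\geq1$ such that, for every $\alpha\in H^d(X,\Z_\ell)$,
\begin{equation}\label{eq-primitive}
c_1\alpha|_{\wt X_S}=h\cup\alpha'+\iota(z),
\end{equation}
where $\alpha'\in H^{d-2}(X,\Z_\ell)$ and $z$ comes from $H^1_c(S,\mc M)$.

All groups involved are finitely generated, so we may work with $\Q_\ell$-coefficients. By the hard Lefschetz theorem \cite[4.1.1]{Del}, we may assume $h\cup\alpha=0$. The Gysin map $H^d(Y_{\ov F},\Q_\ell)\to H^{d+2}(X,\Q_\ell)$ is injective by the weak Lefschetz theorem. Thus $\alpha$ vanishes on the smooth fibers, and $\alpha|_{\wt X_S}=\iota(z)$ with $z\in H^1(S,\mc M\otimes\Q_\ell)$.

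Let $s\in\P^1\setminus S$, let $R$ be the henselian local ring at $s$, and let $I$ be the inertia group. Let $\mu\in(M\otimes\Q_\ell)^I$. By the local invariant cycle theorem \cite[3.6.1]{Del}, $\mu$ lifts to a class $\wt\mu\in H^{d-1}(\wt X_R,\Q_\ell)$. The product $\alpha\cup\wt\mu$ lies in $H^{2d-1}(\wt X_R,\Q_\ell)$, which is zero by proper base change. Hence $z|_I$ is orthogonal to $\mu$ under the pairing
\[H^1(I,M\otimes\Q_\ell)\times(M\otimes\Q_\ell)^I\to H^1(I,\Q_\ell)\simeq\Q_\ell.\]
This pairing is perfect, so $z|_I=0$. As this holds for all $s$, the class $z$ comes from $H^1_c(S,\mc M\otimes\Q_\ell)$.

\emph{Step 2.} Let $\Gamma$ be the image of $\pi_1(S)$ in $\operatorname{GL}(M)$, let $\Gamma_m$ be its image in $\operatorname{GL}(M/m)$, and let $S'\to S$ be the corresponding $\Gamma_m$-cover. We show that the cokernel of
\begin{equation}\label{eq-trace}
\Tr\colon H^1_c(S',\Lambda)\otimes M=H^1_c(S',\mc M/m)\to H^1_c(S,\mc M/m)
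\end{equation}
is killed by an integer $c_2\geq 1$ independent of $m$.

By Poincar\'e duality, this cokernel is dual to the kernel of the restriction map $H^1(S,\mc M^\vee/m)\to H^1(S',\mc M^\vee/m)$. That kernel is $H^1(\Gamma_m,M^\vee/m)$, which injects into the middle term of the exact sequence
\[0\to H^1(\Gamma,M^\vee)/m\to H^1(\Gamma,M^\vee/m)\to H^2(\Gamma,M^\vee)[m]\to0.\]
Spread out $f$ to a family over a variety defined over a finite field. Then $\Gamma$ is a closed normal subgroup of the geometric monodromy group of the spread-out family, so $\Lie\Gamma$ is semisimple. By Lazard's theory \cite[Chapitre V]{Laz}, the groups $H^i(\Gamma,M^\vee)$ are finitely generated over $\Z_\ell$, and $H^1(\Gamma,M^\vee)\otimes\Q_\ell$ embeds in $H^1(\Lie\Gamma,M^\vee\otimes\Q_\ell)$. The latter group is zero by Whitehead's lemma. Thus both outer terms have exponent bounded independently of $m$.

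\emph{Step 3.} Let $T$ be the smooth compactification of $S'$. By Step 2, the reduction of $c_2z$ in $H^1(S,\mc M/m)$ is the trace of a sum $\sum_j\chi_j\cup\mu_j$, where $\mu_j\in M$ and $\chi_j$ comes from $H^1_c(S',\Lambda)$. In particular $\chi_j$ extends to $T$. Each $\mu_j$ defines a section of $R^{d-1}f_*\Lambda$ over $S'$. By (\ref{eq-leray}), this section lifts to a class $b_j\in H^{d-1}(\wt X_{S'},\Lambda)$. We have $\iota(\chi_j\cup\mu_j)=\pm\chi_j\cup b_j$, and $\iota$ commutes with traces. Since $h$ vanishes at the generic point of $X$, the proposition follows from (\ref{eq-primitive}), with $c=c_1c_2$.
\end{proof}

\subsection{Annihilating isogenies}
An \emph{$m$-pair} over a field $F$ is an abelian variety $\wt A$ over $F$ together with a point $a\in\wt A(F)$ of exact order $m$. We set $A=\wt A/\langle a\rangle$ and write $\kappa\in H^1(A,\Lambda)$ for the class of the torsor $\wt A\to A$. Let $Y$ be a geometrically integral $F$-variety and $b\in H^i(F(Y),\Lambda)$. We say that the pair \emph{annihilates} $b$ if
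\[\kappa\times b=0\quad\text{in }H^{i+1}(F(A\times Y),\Lambda).\]

The product of two $m$-pairs is $(\wt A_1\times\wt A_2,(a_1,a_2))$. Its class $\kappa$ is the pull-back of $\kappa_1$ along the surjection $A\to A_1$, and also the pull-back of $\kappa_2$ along $A\to A_2$. Hence the product annihilates every class annihilated by one of the factors.

\begin{lem}\label{lem-curve}
Let $C$ be a smooth projective connected curve over an algebraically closed field, and let $\chi\in H^1(C,\Lambda)$. There is an $m$-pair such that $\kappa\times\chi$ has trivial image in $\Br(A\times C)$. In particular, this pair annihilates $\chi$.
\end{lem}

\begin{proof}
We may assume $\chi\neq0$. Let $\wt A=\Pic^0(C)$, so that $H^1(C,\Lambda)=\wt A[m]$. Every class is a multiple of one of exact order $m$, so we may assume that $\chi$ corresponds to a point $a$ of exact order $m$.

Let $\phi\colon A\to\wt A$ be the isogeny whose composite with $\wt A\to A$ is multiplication by $m$. It maps $A[m]$ onto $\langle a\rangle=\Lambda$, and this homomorphism is $\kappa$ under the identification $H^1(A,\Lambda)=\Hom(A[m],\Lambda)$. Pull back a normalized Poincar\'e bundle along $\phi\times\mathrm{id}_C$. Its first Chern class modulo $m$ lies in the K\"unneth summand $\Hom(A[m],\wt A[m])$ of $H^2(A\times C,\Lambda)$, where it is equal to $\pm\phi|_{A[m]}=\pm\kappa\times\chi$. The Kummer sequence gives the result.
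\end{proof}

\begin{prop}\label{prop-annihilator}
Let $Y$ be a smooth projective geometrically connected variety of dimension $e\geq1$ over a field $F$. There is an integer $c\geq1$ with the following property. Let $F'\subset\ov F$ be a finite extension of $F$, let $m$ be arbitrary, and let $b\in H^e(Y_{F'},\Lambda)$ be a class whose image in $H^e(Y_{\ov F},\Lambda)$ lifts to $H^e(Y_{\ov F},\Z_\ell)$. Then $cb$ is annihilated by an $m$-pair defined over $F'$.
\end{prop}

\begin{proof}
We first find a pair over $\ov F$. If $e=1$, we take $c=1$ and apply Lemma \ref{lem-curve}. If $e\geq2$, we take the integer $c$ given by Proposition \ref{prop-pencil} for $Y_{\ov F}$. At the generic point of $Y_{\ov F}$ we then have $cb=\Tr(\sum\chi_j\cup b_j)$, where the $\chi_j$ come from a smooth projective curve. By Lemma \ref{lem-curve}, a product of pairs annihilates all the $\chi_j$. By the projection formula it annihilates $cb$.

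Replace this pair by a sufficiently high Frobenius twist. The relative Frobenius morphism is a universal homeomorphism compatible with $\kappa$, so the new pair still annihilates $cb$, and it is defined over the separable closure of $F'$. Hence there are a finite separable extension $E/F'$ and an $m$-pair $(\wt A,a)$ over $E$ which annihilates $cb_E$.

Let $H$ be the kernel of the sum map $\Res_{E/F'}\langle a\rangle\to\Lambda$, and set
\[\wt A'=(\Res_{E/F'}\wt A)/H.\]
The element $1\in\Lambda$ defines a point $a'\in\wt A'(F')$ of exact order $m$, and $A'=\Res_{E/F'}A$. Let $u\colon A'_E\to A$ be the canonical surjection. Then $\kappa'=\Tr_{E/F'}(u^*\kappa)$, since the two classes agree over $\ov F$ and both vanish at the origin. The class $b$ is defined over $F'$, so at the generic point of $A'\times Y_{F'}$ we get
\[\kappa'\times cb=\Tr_{E/F'}\bigl((u\times\mathrm{id})^*(\kappa\times cb_E)\bigr)=0.\qedhere\]
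\end{proof}

\section{Monodromy of Prym varieties}\label{sec-monodromy}

In this section and the next, we keep the notation of Theorem \ref{thm-key} and write $G=\langle a\rangle\simeq\Z/m$.

\subsection{A family of curves}\label{subsec-family}
Let $\dim U=n+1$, and choose a locally closed embedding $U\subset\P^N$. Let $\mathbb V$ be the affine space of $n$-tuples of forms of degree $1000$. For $f\in\mathbb V$, let $D_f^\circ=U\cap\{f=0\}$ and let $\wt D_f^\circ$ be its preimage in $\wt U$.

The map $\wt U\to T_1\times T_2$ has connected fibers. So the maximal abelian \'etale cover of exponent $m$ of $T_1\times T_2$ pulls back to a connected cover of $\wt U$. By Bertini's theorems \cite[Th\'eor\`eme 6.10]{Jou}, for general $f$ the scheme $D_f^\circ$ is a smooth curve meeting $U_0$, and its preimage in this cover is connected. It follows that $\wt D^\circ_f$ is connected. If $\wt D_f$ denotes its smooth compactification, it also follows that the pull-back map $H^1(T_1,\Lambda)\oplus H^1(T_2,\Lambda)\to H^1(\wt D_f,\Lambda)$ is injective. As the $T_i$ have positive genus, the maps $\wt D_f\to T_i$ are finite. By duality, the push-forward
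\begin{equation}\label{eq-onto}
H^1(\wt D_f,\Z_\ell)\to H^1(T_1,\Lambda)\oplus H^1(T_2,\Lambda)
\end{equation}
is surjective.

The generic curve $\wt D_f^\circ$ has a smooth compactification after a finite purely inseparable extension of the function field of $\mathbb V$. Spreading out, we obtain over some finite field $\F_q$:
\begin{itemize}
\item a smooth geometrically connected variety $B$ with a universal homeomorphism onto a dense open subset of $\mathbb V$, all of whose points have the above properties;
\item a smooth projective family of curves $\wt{\mc D}\to B$ with fibers $\wt D_f$, carrying an action of $G$ and maps to $T_1$ and $T_2$.
\end{itemize}
We enlarge $\F_q$ so that all the data are defined over it, and so that its Galois group acts trivially on $\mu_m$ and on the groups $H^1(T_i,\Lambda)$.

Fix a geometric base point of $B$, and let $H$ be the first cohomology group with $\Z_\ell$-coefficients of the fiber of $\wt{\mc D}$ over it. Let $V\subset H\otimes\Q_\ell$ be the kernel of $\sum_{\sigma\in G}\sigma$. The cup product $V\otimes V\to\Q_\ell(-1)$ is alternating, perfect and $G$-invariant. The action of $\pi_1(B)$ commutes with $G$, and
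\[V\otimes\ov\Q_\ell=\bigoplus_{\psi\neq1}V_\psi,\qquad V_\psi^\vee\simeq V_{\psi^{-1}}(1),\]
where $\psi$ runs over the nontrivial characters of $G$. Let $\Gamma\subset\operatorname{GL}(V)$ be the image of $\pi_1(B_k)$, and let $\mathbf G$ be its Zariski closure. We fix an isomorphism $\ov\Q_\ell\simeq\C$.

\subsection{Moments}

\begin{lem}\label{lem-moments}
Let $s\leq500$ and let $\psi_1,\dots,\psi_s$ be nontrivial characters of $G$. The dimension of $(V_{\psi_1}\otimes\dots\otimes V_{\psi_s})^{\mathbf G}$ is the number of partitions of $\{1,\dots,s\}$ into pairs $\{i,j\}$ with $\psi_i\psi_j=1$.
\end{lem}

\begin{proof}
Let $\mc L_\psi$ be the rank one summand of the direct image of $\ov\Q_\ell$ along $\wt U\to U$ on which $G$ acts by $\psi$. For a power $Q$ of $q$ and $x\in U(\F_Q)$, write $\psi(x)$ for the trace of Frobenius on $\mc L_\psi$ at $x$. Translations act trivially on the cohomology of an abelian variety. Hence, for $\psi\neq1$, the sheaf $\mc L_\psi$ has no cohomology on the fibers of $U\to T_1\times T_2$. The trace formula gives
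\begin{equation}\label{eq-zero}
\sum_{x\in U(\F_Q)}\psi(x)=0\qquad(\psi\neq1).
\end{equation}

Choose $f\in\mathbb V(\F_Q)$ uniformly at random, and let $I_x$ be the indicator of the event $f(x)=0$. It has mean $\theta=Q^{-n}$. Any $1001$ distinct points impose independent conditions on forms of degree $1000$, so any $1001$ of the $I_x$ are independent. By (\ref{eq-zero}),
\[Z_\psi:=Q^{-1/2}\sum_{x\in D^\circ_f(\F_Q)}\psi(x)=Q^{-1/2}\sum_{x\in U(\F_Q)}\psi(x)(I_x-\theta).\]

For $s\leq1000$, expand the expectation of $Z_{\psi_1}\cdots Z_{\psi_s}$ as a sum over tuples $(x_1,\dots,x_s)$. Group the tuples by the partition of $\{1,\dots,s\}$ which records the coincidences among the $x_i$. A partition with a singleton block contributes zero. Since $|U(\F_Q)|\sim Q^{n+1}$, a partition into $t$ blocks of size at least $2$ contributes $O(Q^{t-s/2})$. Thus only partitions into pairs survive as $Q\to\infty$. By (\ref{eq-zero}), the contribution of such a partition tends to $1$ if $\psi_i\psi_j=1$ for each of its pairs, and to $0$ otherwise. So the expectation tends to the number $\nu$ of partitions in the statement.

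Now let $s\leq500$. By the previous paragraph, the second moment of $Z_{\psi_1}\cdots Z_{\psi_s}$ is bounded. The complement of $B(\F_Q)$ in $\mathbb V(\F_Q)$ has density $O(Q^{-1})$. By the Cauchy--Schwarz inequality, the average of $Z_{\psi_1}\cdots Z_{\psi_s}$ over $B(\F_Q)$ also tends to $\nu$.

For $f\in B(\F_Q)$, the groups $H^i_c(D^\circ_{f,k},\mc L_\psi)$ vanish for $i\neq1$. The group $H^1_c$ surjects onto the fiber of $V_\psi$ at $f$, with kernel of weight $0$ and bounded dimension. Therefore the trace of Frobenius on $V_\psi(1/2)$ at $f$ is $-Z_\psi+O(Q^{-1/2})$. Let $W$ be the tensor product of the $V_{\psi_i}(1/2)$. It is pure of weight $0$, and its average trace over $B(\F_Q)$ tends to $(-1)^s\nu$.

By the trace formula and \cite[3.3.4]{Del}, this average differs by $O(Q^{-1/2})$ from the trace of the Frobenius of $\F_Q$ on the coinvariants $W_{\mathbf G}$. The eigenvalues on $W_{\mathbf G}$ have absolute value $1$. Hence the upper limit of the absolute values of these traces is $\dim W_{\mathbf G}$, which equals $\dim W^{\mathbf G}$ because $\mathbf G$ is reductive. We conclude that $\dim W^{\mathbf G}=\nu$.
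\end{proof}

For a group $\mathbf H$ acting on a vector space $W$, set $M_8(\mathbf H)=\dim\End_{\mathbf H}(W^{\otimes4})$. We use the following case of Larsen's eighth moment conjecture, proved by Guralnick and Tiep.

\begin{thm}[{\cite[Theorem 1.4]{GT}}]\label{thm-GT}
Let $W$ be a complex vector space of dimension at least $8$, and let $\mc G$ be $\operatorname{GL}(W)$ or $\operatorname{Sp}(W)$. Let $\mathbf H\subset\mc G$ be a closed subgroup with reductive identity component. If $M_8(\mathbf H)=M_8(\mc G)$, then $\mathbf H$ contains $[\mc G,\mc G]$.
\end{thm}

In this range of dimensions, $M_8(\operatorname{GL}(W))=24$ and $M_8(\operatorname{Sp}(W))=105$.

Let $\mf u=\End_G(V)\cap\mf{sp}(V)$. Then $\mf u\otimes\ov\Q_\ell$ is a product indexed by the sets $\{\psi,\psi^{-1}\}$. The factor is $\mf{gl}(V_\psi)$ if $\psi^2\neq1$, and $\mf{sp}(V_\psi)$ if $\psi^2=1$. In particular $\mf u=[\mf u,\mf u]\oplus\mf z$, where the center $\mf z$ lies in the image of $\Q_\ell[G]$.

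\begin{prop}\label{prop-big}
The Lie algebra of $\Gamma$ is $[\mf u,\mf u]$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-moments} to $200$ copies of $\psi$ and $200$ copies of $\psi^{-1}$. We get $(\dim V_\psi)^{400}\geq200!>7^{400}$, so $\dim V_\psi\geq8$. The same lemma shows that the eighth moment of $\mathbf G$ on $V_\psi$ is $24$ if $\psi^2\neq1$ and $105$ if $\psi^2=1$. Let $\mf s_\psi$ be $\mf{sl}(V_\psi)$ in the first case and $\mf{sp}(V_\psi)$ in the second. By Theorem \ref{thm-GT}, the semisimple Lie algebra $\mf g=\Lie\mathbf G\otimes\ov\Q_\ell$ surjects onto each of the simple Lie algebras $\mf s_\psi$.

Let $\psi'\neq\psi^{\pm1}$, and suppose that $\mf g\to\mf s_\psi$ and $\mf g\to\mf s_{\psi'}$ have the same kernel. Then $\mf s_\psi\simeq\mf s_{\psi'}$ as representations of $\mathbf G$. Counting the scalars as well, we obtain
\[\dim\Hom_{\mathbf G}(\End V_\psi,\End V_{\psi'})\geq2.\]
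But this dimension is $1$, by Lemma \ref{lem-moments} applied to $\psi,\psi^{-1},\psi',\psi'^{-1}$. Thus distinct sets $\{\psi,\psi^{-1}\}$ give distinct simple factors of $\mf g$, and $\mf g=[\mf u,\mf u]\otimes\ov\Q_\ell$. Since $\Lie\Gamma=\Lie\mathbf G$, the result follows.
\end{proof}

\subsection{Approximation by Tate classes}
A closed point of $B$, together with a path from the base point to a geometric point above it, determines a \emph{Frobenius element} of $\pi_1(B)$. By the Chebotarev density theorem, these elements are dense in $\pi_1(B)$.

\begin{cor}\label{cor-approx}
Every $x\in\mf u$ is a limit of elements of $\End_G(V)$, each of which commutes with some Frobenius element.
\end{cor}

\begin{proof}
Write $x=x_0+z$, with $x_0\in[\mf u,\mf u]$ and $z\in\mf z$. By Proposition \ref{prop-big}, we have $\exp(\ell^jx_0)\in\Gamma$ for all large $j$. Choose Frobenius elements whose images $\varphi_j\in\End_G(V)$ satisfy
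\[\ell^{-j}\bigl(\varphi_j-\exp(\ell^jx_0)\bigr)\to0.\]
The element $\ell^{-j}(\varphi_j-1)+z$ commutes with $\varphi_j$ and with $G$, and it tends to $x$.
\end{proof}

\section{Proof of Theorem \ref{thm-key}}\label{sec-key}

By (\ref{eq-onto}), there is $v\in H$ with push-forward $(\chi_1,\chi_2)$. Let $\mathbb L=H\otimes H(1)$, and consider the operator
\[
e=\Bigl(1-\frac1m\sum_{\sigma\in G}\sigma\otimes1\Bigr)\Bigl(\frac1m\sum_{\sigma\in G}\sigma\otimes\sigma\Bigr)
\]
on $\mathbb L\otimes\Q_\ell$. It is the projector onto the sum of the spaces $V_\psi\otimes V_{\psi^{-1}}(1)$ with $\psi\neq1$, along the other eigenspaces of $G\times G$. The cup product identifies its image with $\End_G(V)$, equivariantly for $\pi_1(B)$. Under this identification $e(\mathbb L)$ is a lattice, and the symmetric tensors correspond to $\mf u$.

The tensor $e(v\otimes v)$ is symmetric. By Corollary \ref{cor-approx}, the open set $e(v\otimes v)+m\,e(\mathbb L)$ contains an element fixed by a Frobenius element. Thus there are $w\in\mathbb L$ and a closed point $f\in B$, with a choice of path, such that
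\begin{equation}\label{eq-w}
w\equiv v\otimes v\pmod{m\mathbb L},\qquad e(w)\text{ is fixed by the Frobenius element at }f.
\end{equation}

Let $\wt D$, $\wt D^\circ$ and $D^\circ$ be the geometric fibers at $f$. We use the path to identify $H$ with $H^1(\wt D,\Z_\ell)$. By our choice of $\F_q$, this identification is compatible with (\ref{eq-onto}) and with the trivialization of $\mu_m$. Let $\xi\in H^1(D^\circ,\Lambda)$ be the trace of $v$ along $\wt D^\circ\to D^\circ$. Then
\begin{equation}\label{eq-push}
(f_1\times f_2)_*(\xi\times\xi)=\chi_1\times\chi_2\quad\text{in }H^2(k(T_1\times T_2),\Lambda).
\end{equation}
By Tate's theorem for a product of curves over a finite field \cite[Theorem 4]{Tate}, the class $e(w)\in H^2(\wt D\times\wt D,\Q_\ell(1))$ is a $\Q_\ell$-linear combination of divisor classes.

Let $\Sigma$ be the quotient of $\wt D^\circ\times\wt D^\circ$ by the diagonal action of $G$. We have connected \'etale $G$-covers
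\[\wt D^\circ\times\wt D^\circ\xrightarrow{\ \pi\ }\Sigma\xrightarrow{\ \rho\ }D^\circ\times D^\circ,\]
where $G$ acts on $\Sigma$ through the first factor. The class of $\rho$ is $p_1^*\kappa-p_2^*\kappa$. Define
\[u=m\,\pi_*w-\rho^*\rho_*\pi_*w\in H^2(\Sigma,\Z_\ell(1)).\]
We have $\pi^*\pi_*=\sum_\sigma\sigma\otimes\sigma$ and $\rho^*\rho_*=\sum_\sigma\sigma$. Hence, with $\Q_\ell$-coefficients,
\[\pi^*u=m^2e(w),\qquad mu=\pi_*\pi^*u=m^2\pi_*e(w).\]
It follows that a nonzero multiple of $u$ is a $\Z_\ell$-linear combination of divisor classes on $\Sigma$. The Kummer map $H^2(\Sigma,\Z_\ell(1))\to T_\ell\Br(\Sigma)$ kills divisor classes, and its target is torsion-free. So it kills $u$. In particular, the reduction of $u$ modulo $m$ has trivial image in $\Br(\Sigma)$.

By (\ref{eq-w}), this reduction is $-\rho^*(\xi\times\xi)$. Thus the Brauer class $\xi\times\xi$ of the field $L=k(D^\circ\times D^\circ)$ is split by the cyclic extension $k(\Sigma)/L$ of degree $m$. A Brauer class split by a cyclic extension is the class of a cyclic algebra for that extension. Therefore
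\[\xi\times\xi=(p_1^*\kappa-p_2^*\kappa)\cup g\]
for some $g\in L^\times/L^{\times m}=H^1(L,\Lambda)$. Together with (\ref{eq-push}), this proves Theorem \ref{thm-key}.\qed

\section{Proofs of Theorem \ref{thm-main} and its corollaries}\label{sec-proofs}

The constants of Section \ref{sec-pencils} are removed by a standard consequence of the norm residue isomorphism theorem.

\begin{lem}\label{lem-BK}
Let $X$ be an integral $k$-variety, let $\alpha\in H^d(X,\Z_\ell)$ with $d\geq 1$, and let $c\geq1$. If $c\,\alpha_m=0$ for all $m$, then $\alpha_m=0$ for all $m$.
\end{lem}

\begin{proof}
We may assume that $c$ is a power of $\ell$. Let $K=k(X)$. By the theorem of Voevodsky and Rost \cite{Voe}, the group $H^{d-1}(K,\Z/c)$ is generated by symbols. So $H^{d-1}(K,\Z/cm)$ surjects onto it, and the map $H^d(K,\Z/m)\to H^d(K,\Z/cm)$ is injective. This map sends $\alpha_m$ to $c\,\alpha_{cm}=0$.
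\end{proof}

\begin{prop}\label{prop-products}
Let $X_i$ be smooth projective connected $k$-varieties of dimension $d_i\geq1$, and let $\alpha_i\in H^{d_i}(X_i,\Z_\ell)$.

(1) We have $(\alpha_1\times\alpha_2\times\alpha_3)_m=0$ for all $m$.

(2) If $d_1,d_2\geq2$, then $(\alpha_1\times\alpha_2)_m=0$ for all $m$.
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop-pencil}, a multiple of $(\alpha_i)_m$ by an integer independent of $m$ is a sum of traces of classes $\chi_i\cup b_i$, where $\chi_i\in H^1(T_i,\Lambda)$ for a smooth projective curve $T_i$. This is trivially true when $d_i=1$. By Lemma \ref{lem-BK}, it suffices to show that $\chi_1\times\chi_2\times\chi_3$ vanishes at the generic point of $T_1\times T_2\times T_3$. We may assume that the $\chi_i$ are nonzero.

Let $(\wt A,a)$ be the pair attached to $\chi_3$ by Lemma \ref{lem-curve}. Apply Theorem \ref{thm-key} to the constant abelian scheme $\wt U=\wt A\times T_1\times T_2$. At the generic point we obtain
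\[
\chi_1\times\chi_2\times\chi_3=(f_1\times f_2\times\mathrm{id})_*\bigl((p_1^*\kappa-p_2^*\kappa)\cup g\cup\chi_3\bigr).
\]
The class $\kappa\times\chi_3$ is trivial in $\Br(A\times T_3)$. Hence both $p_1^*\kappa\cup\chi_3$ and $p_2^*\kappa\cup\chi_3$ vanish at the generic point of $D^\circ\times D^\circ\times T_3$, and the right side is zero.

(2) Let $Y_i$ be the generic fiber of a general pencil on $X_i$. Apply Proposition \ref{prop-pencil} to $X_i$ and Proposition \ref{prop-annihilator} to $Y_i$. We find that a multiple of $(\alpha_i)_m$ by an integer independent of $m$ is a sum of traces of classes
\[\chi_i\cup b_i\in H^{d_i}(F_i(Y_i),\Lambda),\qquad F_i=k(T_i),\]
where $\chi_i\in H^1(T_i,\Lambda)$ and $b_i\in H^{d_i-1}(Y_{i,F_i},\Lambda)$ is annihilated by an $m$-pair $(\wt A_i,a_i)$ over $F_i$. Let $L_0=k(T_1\times T_2)$, and let $Y=Y_{1,L_0}\times_{L_0}Y_{2,L_0}$. By Lemma \ref{lem-BK}, it suffices to show that
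\begin{equation}\label{eq-goal}
(\chi_1\times\chi_2)\cup b_1\cup b_2=0\quad\text{in }H^{d_1+d_2}(L_0(Y),\Lambda).
\end{equation}
We may again assume that the $\chi_i$ are nonzero.

The class $\kappa_i\times b_i$ vanishes on a dense open subset of $A_i\times Y_{i,F_i}$. Let $A_i^\circ\subset A_i$ be the image of this subset, which is open. For every field extension $E/F_i$ and every $x\in A_i^\circ(E)$, we have
\begin{equation}\label{eq-kill}
x^*\kappa_i\cup b_i=0\quad\text{in }H^{d_i}(E(Y_i),\Lambda).
\end{equation}

Spread out $(\wt A_i,a_i)$ to an abelian scheme $\wt{\mc A}_i$ with a section over a dense open subset of $T_i$, and put $\mc A_i=\wt{\mc A}_i/\langle a_i\rangle$. Let $\mc A_i^\circ\subset\mc A_i$ be an open subset with generic fiber $A_i^\circ$. Set
\[\wt U=\wt{\mc A}_1\times_k\wt{\mc A}_2,\qquad a=(a_1,a_2).\]
The quotient $U=\wt U/\langle a\rangle$ maps onto $\mc A_1$ and $\mc A_2$, and its class $\kappa$ is the pull-back of both $\kappa_1$ and $\kappa_2$. Let $U_0$ be the intersection of the preimages of $\mc A_1^\circ$ and $\mc A_2^\circ$.

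Apply Theorem \ref{thm-key}, and let $L=k(D^\circ\times D^\circ)$. By base change and the projection formula, the class in (\ref{eq-goal}) is
\[\Tr_{L(Y)/L_0(Y)}\bigl((p_1^*\kappa-p_2^*\kappa)\cup g\cup b_1\cup b_2\bigr).\]
Consider the composite $D^\circ\times D^\circ\xrightarrow{p_i}D^\circ\to\mc A_i$. It lies over $f_i\circ p_i$, which is the map defining the inclusion $F_i\subset L$. As $D^\circ$ meets $U_0$, it gives a point $x_i\in A_i^\circ(L)$, and $x_i^*\kappa_i=p_i^*\kappa$. By (\ref{eq-kill}), we have $p_1^*\kappa\cup b_1=0$ and $p_2^*\kappa\cup b_2=0$. This proves (\ref{eq-goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By de Jong's theorem \cite[Theorem 4.1]{dJ}, we may assume that the $X_i$ are smooth and projective. Let $P$ be their product and $d_i=\dim X_i$.

We first treat $P$. Any class in $H^d(P,\Z_\ell)$ has a nonzero multiple which is a sum of products $\alpha_1\times\dots\times\alpha_r$, with $\alpha_i\in H^{e_i}(X_i,\Z_\ell)$ and $\sum e_i=d$. If $e_i>d_i$ for some $i$, then $(\alpha_i)_m=0$ for reasons of cohomological dimension. Otherwise $e_i=d_i$ for all $i$, and Proposition \ref{prop-products} applies. By Lemma \ref{lem-BK}, the map (\ref{eq-generic}) is zero for $P$.

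Now let $\alpha\in H^d(X,\Z_\ell)$. The closure of the graph of $P\dashrightarrow X$ is a correspondence. It sends $\alpha$ to a class in $H^d(P,\Z_\ell)$ which agrees with the pull-back of $\alpha$ wherever the map is defined. So $\alpha_m$ vanishes over $k(P)$, and taking traces gives $[k(P):k(X)]\,\alpha_m=0$ for all $m$. We conclude by Lemma \ref{lem-BK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
(1) The Hilbert scheme $S^{[n]}$ is dominated by $S\times S^{n-1}$.

(2) We use the construction of Shioda and Katsura \cite{SK}. Let $\delta$ be the degree, and consider the hypersurfaces
\[\{f(x)=s^\delta\}\subset\P^{a+1},\qquad\{g(y)=-t^\delta\}\subset\P^{b+1},\]
of dimensions $a$ and $b$. The formula $([x:s],[y:t])\mapsto[tx:sy]$ defines a dominant rational map from their product to the given hypersurface, which has dimension $a+b$. Apply Theorem \ref{thm-main} to a dominant irreducible component of the product.
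\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bloch}]
The higher Chow group $CH^{d-1}(X,d-3)$ is the motivic cohomology group $H^{d+1}_M(X,\Z(d-1))$. Its $\ell$-primary torsion subgroup is the cokernel of
\[H^d_M(X,\Z(d-1))\otimes\Q_\ell/\Z_\ell\to H^d_M(X,\Q_\ell/\Z_\ell(d-1)).\]
Every class in $H^d_M(X,\Z(d-1))$ is defined over a finite field. Since $d\neq2(d-1)$, its image in $H^d(X,\Z_\ell(d-1))$ is torsion by the Weil conjectures. So the map from motivic to \'etale cohomology with coefficients $\Q_\ell/\Z_\ell(d-1)$ factors through this cokernel. The induced map is $\lambda$.

By the Beilinson--Lichtenbaum theorem \cite{Voe}, the motivic complex $\Z/m(d-1)$ is the truncation in degrees at most $d-1$ of the direct image of $\mu_m^{\otimes(d-1)}$ on the Zariski site. Hence the sequence
\[H^d_M(X,\Z/m(d-1))\to H^d(X,\mu_m^{\otimes(d-1)})\to H^d_{\nr}(X,\mu_m^{\otimes(d-1)})\]
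is exact. By Theorem \ref{thm-main}, the image of the first map contains $H^d(X,\Z_\ell(d-1))/m$. It remains to pass to the direct limit over $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-linear}]
Let $d_i=\dim X_i$. The group $H^d(X,\Z/m)$ is generated by reductions of products $\alpha_1\times\dots\times\alpha_r$, with $\alpha_i\in H^{e_i}(X_i,\Z_\ell)$ and $\sum e_i=d$. Let $r_+$, $r_-$ and $r_0$ be the numbers of indices with $e_i>d_i$, $e_i<d_i$ and $e_i=d_i$ respectively. Set
\[E=\sum_{e_i>d_i}(e_i-d_i)=\sum_{e_i<d_i}(d_i-e_i)\geq\max(r_+,r_-).\]
If $e_i>d_i$, then $\alpha_i$ has coniveau at least $e_i-d_i$, by the weak Lefschetz theorem. By Proposition \ref{prop-products}(2), the product of any two of the $r_0$ middle-degree classes has coniveau at least $1$ modulo $m$. Coniveaux add under exterior products. So the whole product has coniveau at least $E+\lfloor r_0/2\rfloor\geq\lfloor r/2\rfloor$ modulo $m$.
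\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn, \emph{Cycles de codimension 2 et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013), 1--53.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, \emph{Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory \textbf{9} (2005), 138--208.

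\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{Katz} N. M. Katz, \emph{Moments, monodromy, and perversity}, Annals of Mathematics Studies 159, Princeton University Press, 2005.

\bibitem{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{PS} R. Parimala and V. Suresh, \emph{Degree 3 cohomology of function fields of surfaces}, Int. Math. Res. Not. IMRN (2016), no. 14, 4341--4374.

\bibitem{SS1} F. Scavia and F. Suzuki, \emph{Two coniveau filtrations and algebraic equivalence over finite fields}, Algebr. Geom. \textbf{12} (2025), no. 5.

\bibitem{SS2} F. Scavia and F. Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem{Sch95} C. Schoen, \emph{On the computation of the cycle class map for nullhomologous cycles over the algebraic closure of a finite field}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 1--50.

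\bibitem{Sch99} C. Schoen, \emph{On the image of the $l$-adic Abel--Jacobi map for a variety over the algebraic closure of a finite field}, J. Amer. Math. Soc. \textbf{12} (1999), 795--838.

\bibitem{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. (2) \textbf{31} (1979), 97--115.

\bibitem{Tate} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{Tian} Z. Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, arXiv:2211.15915.

\bibitem{TX} Z. Tian and Z. Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.

\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
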